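# A short proof of the Arezzo–Li–Loi compactness theorem for Kähler submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezzo, Li and Loi proved that complete Kähler manifolds, holomorphically and isometrically immersed in a fixed compact Kähler manifold and with scalar curvature bounded below, form a compact class for pointed Gromov–Hausdorff convergence. We give a short, self-contained proof, which also covers their general version with a complete ambient space and a non-constant curvature bound. We show directly that the ultralimit of the sequence is a complete Kähler manifold, and deduce convergence at the end from the Hopf–Rinow theorem. The proof uses no Ricci bound, no volume comparison, and no compactness theorem for metric spaces, manifolds or immersions.

## 1. Introduction

### The theorem

All manifolds are connected and without boundary. Distances and balls $B(x,r)$, $\bar B(x,r)$ are intrinsic. Fix an integer $n\ge1$, a complete Kähler manifold $(\hat M,\hat g)$ of complex dimension $N>n$, a compact set $S\subset\hat M$, and a non-increasing function $\kappa:[0,\infty)\to\mathbb R$.

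Let $\mathcal K$ be the class of tuples $(M,g,p,\phi)$ such that:

- $(M,g)$ is a complete Kähler manifold of complex dimension $n$, and $p\in M$;
- $\phi:M\to\hat M$ is holomorphic, $\phi^*\hat g=g$, and $\phi(p)\in S$;
- $\operatorname{Scal}_g(x)\ge\kappa(d(p,x))$ for all $x\in M$.

**Theorem** (Arezzo–Li–Loi [1]). *Every sequence $(M_i,g_i,p_i,\phi_i)$ in $\mathcal K$ has a subsequence that converges in the pointed Gromov–Hausdorff sense to some $(M,g,p,\phi)\in\mathcal K$.*

The main theorem of [1], Theorem 1.2, is the case where $S=\hat M$ is compact and $\kappa$ is constant. The statement above is their most general version, Theorem 6.1.

Convergence includes convergence of the maps. Call $\Phi:\bar B(p,L)\to M_i$ an *$(L,\varepsilon)$-approximation* if $\Phi(p)=p_i$, every point of $\bar B(p_i,L)$ lies within $\varepsilon$ of the image of $\Phi$, and
$$|d_i(\Phi x,\Phi y)-d(x,y)|\le\varepsilon,\qquad \hat d(\phi_i(\Phi x),\phi(x))\le\varepsilon$$
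for all $x,y\in\bar B(p,L)$. The tuples converge if there are $(L_i,\varepsilon_i)$-approximations with $L_i\to\infty$ and $\varepsilon_i\to0$. Extended arbitrarily to $M$, these are the maps required in [1, Definitions 2.1 and 2.3].

### Previous proofs

The proof in [1] first derives two-sided curvature bounds. It obtains a metric limit from Gromov's precompactness theorem, and a limit map from an Arzelà–Ascoli theorem for varying spaces. It then constructs uniform graph charts on the $M_i$ and transfers them to the limit through approximate isometries and further subsequences.

There is a second route, although I have not seen it written out for this theorem. The Gauss equation bounds the second fundamental forms, so one can invoke the compactness theory of immersions begun by Langer [7] and developed by Smith [8], Cooper [5] and Breuning [2]. In particular, [8, Theorem 1.2] gives a complete $C^{1,1}$ limit, whose regularity must then be improved. This route is short only because the cited theorem contains the work: a uniform graph lemma, controlled coverings by charts, a diagonal extraction over the atlas, and the gluing of the limit.

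### What is new

The contribution is the proof. Both routes above establish compactness before they prove that the limit is a Kähler manifold. We reverse this order, which gives three simplifications.

1. **No precompactness estimate is needed.** The ultralimit of the $M_i$ always exists. Once it is known to be a complete Riemannian manifold, its closed balls are compact by Hopf–Rinow, and convergence follows. This removes Propositions 2.5, 2.6, 6.2 and Lemma 4.1 of [1], and the covering and gluing steps of the second route.

2. **Charts pass to the limit exactly.** A point of the ultralimit is a sequence of points, so a chart is the pointwise limit of charts. This removes the approximate isometries and the three nested extractions of [1, Lemma 4.4]. A subsequence is chosen once, at the very end.

3. **A one-sided chart estimate suffices.** We only need the coordinate map not to decrease distances, and this follows from Taylor's formula. It replaces the nonlinear differential inequality, the convexity estimate and the graph estimates of [1, Section 3].

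The remaining ingredients are known. Bounding the second fundamental form by the Gauss equation, using $n$ ambient coordinates as a chart, and applying Montel's theorem are all in [1]. Such projection charts are also used in [7]. Metric ultralimits go back to van den Dries and Wilkie [9]. Steps 1 and 5 below are standard arguments about them (see [3, Chapter I.5] and [6]), and we give them in full.

## 2. Standard tools

Write $D_r=\{\zeta\in\mathbb C^n:|\zeta|<r\}$. Besides the Hopf–Rinow and inverse function theorems, we use three textbook facts.

**Gauss equation.** Let $\phi:(M,g)\to(\hat M,\hat g)$ be an isometric immersion with second fundamental form $A$. Let $(e_a)$ be a real orthonormal basis of $T_xM$, and let $\hat K$ be the sectional curvature of $\hat g$. Then
$$\operatorname{Scal}_g=\sum_{a\ne b}\hat K(d\phi\, e_a,d\phi\, e_b)+|\operatorname{tr}A|^2-|A|^2. \tag{1}$$
If $\phi$ is holomorphic and $\hat g$ is Kähler, then $A(Jv,Jv)=-A(v,v)$, so $\operatorname{tr}A=0$.

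**Montel's theorem.** The holomorphic maps $D_r\to\mathbb C^N$ bounded by a given constant form a compact set in the $C^\infty_{\rm loc}$ topology.

**Ultrafilter limits.** Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. A statement holds for *almost all* $i$ if the set of indices where it holds belongs to $\mathcal U$. Such sets are infinite and closed under finite intersections, and either a statement or its negation holds for almost all $i$. Every sequence $(a_i)$ in a compact Hausdorff space has a unique limit $\lim_{\mathcal U}a_i$: the point each of whose neighbourhoods contains almost all $a_i$. These limits commute with continuous maps and preserve non-strict inequalities. A sequence need only be defined for almost all $i$.

## 3. The chart lemma

**Lemma.** *Let $X$ be a complete Kähler manifold of complex dimension $n$. Let $z:B(x,3r)\to\mathbb C^n$ be a holomorphic map on a ball of $X$ such that*
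$$z(x)=0,\qquad |dz_x(v)|\ge2|v|\ \text{ for } v\in T_xX,\qquad |\nabla dz(u,v)|\le\frac{|u||v|}{2r}\ \text{ on } B(x,3r).$$
*Then there is a holomorphic map $\sigma:D_r\to B(x,r)$ with $\sigma(0)=x$ such that*
$$\sigma\text{ is 1-Lipschitz},\qquad z\circ\sigma=\mathrm{id},\qquad |z(a)-z(b)|\ge d(a,b)\ \text{ for } a,b\in B(x,r). \tag{2}$$

*Proof.* Let $a,b\in\bar B(x,r)$. If $V$ is a parallel unit vector field along a unit-speed minimizing geodesic from $x$ to $a$, then $|\frac{d}{dt}dz(V)|\le\frac1{2r}$. Hence $|dz_a(v)|\ge\frac32|v|$ for all $v\in T_aX$.

A unit-speed minimizing geodesic $\gamma$ from $a$ to $b$ has length $\ell\le2r$, so it stays in $\bar B(x,2r)$. Since $(z\circ\gamma)''=\nabla dz(\gamma',\gamma')$, Taylor's formula gives
$$|z(b)-z(a)|\ \ge\ \frac32\,\ell-\frac{\ell^2}{4r}\ \ge\ \ell=d(a,b).$$

Thus $z$ is injective with invertible differential on $B(x,r)$, and maps this ball biholomorphically onto an open set. Because $|z(a)|\ge d(x,a)$, we have
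$$z(B(x,r))\cap D_r=z(\bar B(x,r))\cap D_r .$$
The left side is open and contains $0$. The right side is closed in $D_r$, since $\bar B(x,r)$ is compact. So both equal $D_r$, and we take $\sigma=(z|_{B(x,r)})^{-1}$ on $D_r$. ∎

## 4. Proof of the theorem

### Step 1. The limit space

Consider sequences $x_i\in M_i$ with $\sup_i d_i(p_i,x_i)<\infty$, and put
$$d\big((x_i),(y_i)\big)=\lim\nolimits_{\mathcal U}d_i(x_i,y_i).$$
Identifying sequences at distance $0$ gives a metric space $(M,d)$, whose points we write as $[x_i]$. Set
$$p=[p_i],\qquad \phi([x_i])=\lim\nolimits_{\mathcal U}\phi_i(x_i).$$
The maps $\phi_i$ are 1-Lipschitz and $\phi_i(p_i)\in S$, so the points $\phi_i(x_i)$ stay in a compact subset of $\hat M$. Hence $\phi$ is well defined and 1-Lipschitz, and $\phi(p)\in S$.

*Any two points $x=[x_i]$, $y=[y_i]$ are joined by a $d(x,y)$-Lipschitz path $\gamma:[0,1]\to M$.* Take $\gamma(t)=[\gamma_i(t)]$, where $\gamma_i:[0,1]\to M_i$ is a minimizing geodesic from $x_i$ to $y_i$.

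*The space $M$ is complete.* It suffices to show that a sequence $x^k=[x_i^k]$ with $d(x^k,x^{k+1})<2^{-k}$ converges. By induction on $k$, we may assume that $d_i(x_i^k,x_i^{k+1})<2^{-k}$ for every $i$: this holds for almost all $i$, and for the others we replace $x_i^{k+1}$ by $x_i^k$. Then $x_i^k\to x_i$ in $M_i$ as $k\to\infty$, with $d_i(x_i^k,x_i)\le2^{1-k}$. Hence $x^k\to[x_i]$.

### Step 2. Charts

Fix $x=[x_i]\in M$ and put $q=\phi(x)$. On the balls $B(x_i,1)$ the scalar curvatures have a common lower bound, and the maps $\phi_i$ take values in a common compact set. By (1), the second fundamental forms $A_i$ of the $\phi_i$ are bounded on these balls, uniformly in $i$.

The complex $n$-planes $P_i=d\phi_i(T_{x_i}M_i)$ lie in a compact part of the Grassmann bundle of $\hat M$. Let $P=\lim_{\mathcal U}P_i\subset T_q\hat M$. Choose holomorphic coordinates $w:W\to\mathbb C^N$ centred at $q$, and let $h=(w^1,\dots,w^n)$. After a linear change of coordinates, $|dh(v)|=3|v|$ for $v\in P$. After shrinking $W$, the maps $w$, $dh$ and $\hat\nabla dh$ are bounded on $W$. Define
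$$z=h\circ\phi,\qquad z_i=h\circ\phi_i-h(\phi_i(x_i)).$$

By the chain rule,
$$\nabla dz_i(u,v)=\hat\nabla dh(d\phi_i u,d\phi_i v)+dh(A_i(u,v)).$$
So $|\nabla dz_i(u,v)|\le C|u||v|$ on $B(x_i,1)\cap\phi_i^{-1}(W)$, with $C$ independent of $i$. Fix $0<r\le1/3$ with $2rC\le1$ and $B(q,4r)\subset W$.

For almost all $i$ we have $\hat d(\phi_i(x_i),q)<r$, so $z_i$ is defined on $B(x_i,3r)$. For almost all $i$ we also have $|dh(v)|\ge2|v|$ on $P_i$. The Lemma therefore applies to $z_i$ and gives holomorphic maps $\sigma_i:D_r\to B(x_i,r)$. Define
$$\sigma:D_r\to M,\qquad \sigma(\zeta)=[\sigma_i(\zeta)].$$

This map is 1-Lipschitz and $\sigma(0)=x$, so it takes values in $B(x,r)$. If $y=[y_i]\in B(x,r)$, then $y_i\in B(x_i,r)$ for almost all $i$, and $z(y)=\lim_{\mathcal U}z_i(y_i)$. Thus all of (2) passes from $(z_i,\sigma_i)$ to $(z,\sigma)$. In particular, the continuous map $z$ is injective on $B(x,r)$ and has $\sigma$ as a continuous right inverse. It is therefore a homeomorphism from the open neighbourhood
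$$\{y\in B(x,r):|z(y)|<r\}$$
of $x$ onto $D_r$, with inverse $\sigma$.

### Step 3. The Kähler structure and the curvature bound

The holomorphic maps $w\circ\phi_i\circ\sigma_i:D_r\to\mathbb C^N$ are uniformly bounded. By Montel's theorem they have a holomorphic $\mathcal U$-limit in $C^\infty_{\rm loc}$, which must be their pointwise limit $w\circ\phi\circ\sigma$. So $\phi\circ\sigma$ is holomorphic. It is an immersion because $h\circ\phi\circ\sigma=\mathrm{id}$.

If $\tilde z=\tilde h\circ\phi$ is another chart from Step 2, the transition map $\tilde z\circ\sigma=\tilde h\circ(\phi\circ\sigma)$ is holomorphic. Hence the connected metric space $M$ is a complex $n$-manifold, $\phi$ is a holomorphic immersion, and $g:=\phi^*\hat g$ is a Kähler metric. Moreover,
$$\lim\nolimits_{\mathcal U}\sigma_i^*g_i=\lim\nolimits_{\mathcal U}(\phi_i\circ\sigma_i)^*\hat g=\sigma^*g\qquad\text{in } C^\infty_{\rm loc}(D_r). \tag{3}$$

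Evaluating curvature at $0$ gives $\operatorname{Scal}_g(x)=\lim_{\mathcal U}\operatorname{Scal}_{g_i}(x_i)$ for any representative $(x_i)$ of $x$. We can choose a representative with $d_i(p_i,x_i)\le d(p,x)$ for all $i$: where necessary, move $x_i$ towards $p_i$ along a minimizing geodesic by the excess distance, whose $\mathcal U$-limit is $0$. Since $\kappa$ is non-increasing,
$$\operatorname{Scal}_g(x)\ge\kappa(d(p,x)).$$

### Step 4. The Riemannian distance $d_g$ equals $d$

For a smooth path $c:[0,1]\to D_r$, (3) gives
$$d\big(\sigma(c(0)),\sigma(c(1))\big)\le\lim\nolimits_{\mathcal U}\operatorname{length}_{g_i}(\sigma_i\circ c)=\operatorname{length}_g(\sigma\circ c).$$
Cutting a piecewise smooth path in $M$ into smooth pieces that lie in charts, we obtain $d\le d_g$.

Conversely, let $\gamma$ be the path from $x$ to $y$ given by Step 1. Then $\phi\circ\gamma$ is $d(x,y)$-Lipschitz. Since the charts have the form $h\circ\phi$, the path $\gamma$ is locally Lipschitz in coordinates. Therefore
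$$d_g(x,y)\le\operatorname{length}_g(\gamma)=\operatorname{length}_{\hat g}(\phi\circ\gamma)\le d(x,y).$$

So $d_g=d$, and $g$ is complete by Step 1. We have shown that $(M,g,p,\phi)\in\mathcal K$.

### Step 5. Convergence

Let $L,\varepsilon>0$. By Hopf–Rinow, $\bar B(p,L)$ is compact. Choose distinct points $x^0=p,x^1,\dots,x^m$ in it whose open $\varepsilon$-balls cover it. Write $x^a=[x_i^a]$, with $x_i^0=p_i$. For almost all $i$, the following two statements hold.

- For all $a,b$, we have $|d_i(x_i^a,x_i^b)-d(x^a,x^b)|<\varepsilon$ and $\hat d(\phi_i(x_i^a),\phi(x^a))<\varepsilon$.
- The balls $B(x_i^a,\varepsilon)$ cover $\bar B(p_i,L)$.

The first follows from the definitions of $d$ and $\phi$. If the second failed, then for almost all $i$ there would be $y_i\in\bar B(p_i,L)$ at distance at least $\varepsilon$ from every $x_i^a$. The point $[y_i]\in\bar B(p,L)$ would then be at distance at least $\varepsilon$ from every $x^a$, a contradiction.

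For such $i$ and for $y\in\bar B(p,L)$, put $\Phi(y)=x_i^a$, where $x^a$ is one of the chosen points nearest to $y$. By the triangle inequality, $\Phi$ is an $(L,3\varepsilon)$-approximation. Thus, for every $k$, there is a $(k,1/k)$-approximation into $M_i$ for infinitely many $i$. Choose such indices $i_1<i_2<\cdots$. The resulting subsequence converges to $(M,g,p,\phi)$. ∎

## 5. The application in [1]

The main application in [1] uses local smooth convergence of the metrics as well as the theorem. Formula (3) supplies this, so the shorter proof loses nothing needed there. In our notation, their argument for [1, Corollary 1.6] reads as follows.

Let $X$ be a complete non-compact Kähler manifold, holomorphically and isometrically immersed in a compact Kähler manifold $\hat M$. Suppose that for every $\varepsilon>0$ we have $\operatorname{Ric}\ge-\varepsilon$ outside a compact set. Then the scalar curvature of $X$ is bounded below. Take a unit-speed ray $\gamma$, and apply the construction to $M_i=X$ and $p_i=\gamma(i)$.

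By (3), the limit $M$ has $\operatorname{Ric}\ge0$. It contains the line $t\mapsto[\gamma(i+t)]$. The Cheeger–Gromoll theorem [4] says that a complete manifold with these two properties splits off a factor $\mathbb R$ isometrically, so $M$ carries a parallel unit vector field $V$. The commuting flows of $V$ and $JV$ define a holomorphic isometric immersion $\mathbb C\to M$. Composing with $\phi$ gives a holomorphic isometric immersion $\mathbb C\to\hat M$.

## References

[1] C. Arezzo, C. Li, A. Loi, *Gromov–Hausdorff limits and holomorphic isometries*, arXiv:2306.16113.

[2] P. Breuning, *Immersions with bounded second fundamental form*, J. Geom. Anal. 25 (2015), 1344–1386; arXiv:1201.4562.

[3] M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[4] J. Cheeger, D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971), 119–128.

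[5] A. A. Cooper, *A compactness theorem for the second fundamental form*, arXiv:1006.5697.

[6] D. Jansen, *Notes on pointed Gromov–Hausdorff convergence*, arXiv:1703.09595.

[7] J. Langer, *A compactness theorem for surfaces with $L_p$-bounded second fundamental form*, Math. Ann. 270 (1985), 223–234.

[8] G. Smith, *An Arzela–Ascoli theorem for immersed submanifolds*, Ann. Fac. Sci. Toulouse Math. (6) 16 (2007), 817–866; arXiv:math/0510231.

[9] L. van den Dries, A. J. Wilkie, *Gromov's theorem on groups of polynomial growth and elementary logic*, J. Algebra 89 (1984), 349–374.
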